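\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\PP}{\mathbb{P}^{\psi}}
\newcommand{\LL}{\mathbb{L}_{\psi}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\pp}{\mathsf{p}_{\psi}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\rr}{\mathsf{r}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Isospectrality by Taylor's formula]{Isospectrality of L\'evy-Ornstein-Uhlenbeck semigroups on step 2 Carnot groups by Taylor's formula}
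\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Carnot groups; Ornstein-Uhlenbeck semigroups; L\'evy processes; spectrum; polynomial approximation}
\subjclass[2020]{35P05; 22E25; 47D07; 60E07}

\begin{abstract}
Gordina and Sarkar showed that the eigenvalues of an Ornstein-Uhlenbeck (OU) operator on a step $2$ Carnot group, and their multiplicities, do not change under vertical L\'evy perturbations with exponential moments of all orders. We give a short proof of this theorem. Taylor's formula at the identity shows that, modulo polynomials of sufficiently high degree, the semigroup decays in $L^p$ at any prescribed exponential rate. The non-zero spectrum, the eigenspaces and the multiplicities follow together, with no use of representation theory, compactness, density of polynomials or Sobolev spaces. One exponential moment suffices for these conclusions. Under the original hypothesis we also check that zero is not an eigenvalue of the semigroup.
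\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The spectrum of an ergodic Markov semigroup carries information on its convergence to equilibrium, but it can be hard to compute when the semigroup is not normal. Ornstein-Uhlenbeck (OU) semigroups are an exception. For diffusions on Euclidean spaces, their $L^p$ spectrum with respect to the invariant distribution was found by Metafune, Pallara and Priola \cite{MPP}, and we refer to \cite{Sarkar} for the point spectrum in the presence of jumps. On stratified groups, Lust-Piquard \cite{LP} proved that the Mehler semigroup is compact, and determined its spectrum when the step is at most $4$.

On a step $2$ Carnot group $G$, Gordina and Sarkar \cite{GS} introduced the L\'evy-OU operators
\[
\LL=\Delta_{\mathcal H}+A^\psi_{\mathcal V}+\mathbb{D}.
\]
Here $\Delta_{\mathcal H}$ is the sub-Laplacian, $A^\psi_{\mathcal V}$ generates a L\'evy process with exponent $\psi$ in the vertical variables, and $\mathbb D$ generates the dilations $\delta_{e^{-t}}$. Let $\PP_t$ be the corresponding semigroup and $\pp$ its invariant density. The isospectrality theorem \cite[Theorems~6.15 and~6.16]{GS} assumes that the L\'evy measure has all exponential moments. It states that, for $1<p<\infty$, the non-zero spectrum and the point spectrum of $\PP_t$ in $L^p(G,\pp)$ both equal $e^{-t\N_0}$, that the eigenspaces are explicit spaces of polynomials, and that the algebraic and geometric multiplicities for $\LL$ do not depend on $\psi$.

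The proof in \cite{GS}, which is the only one we know of, has three parts. The generalized Fourier transform on $G$ gives an intertwining relationship, and hence polynomial eigenfunctions. Next, as in \cite{LP}, heat kernel bounds with asymptotically sharp constants show that $\PP_t$ is Hilbert-Schmidt, and this is combined with the density of polynomials and the theory of compact operators to identify the spectrum. Finally, as in \cite{MPP}, regularity estimates in weighted Sobolev spaces show that generalized eigenfunctions are polynomials.

We replace the last two parts by a single estimate. By Mehler's formula, $\PP_tf=F\circ\delta_{e^{-t}}$, where $F$ is a smooth average of translates of $f$. For large $t$ the dilation moves most of the mass close to the identity, where $F$ is well approximated by its Taylor polynomial. If $\mathcal B_k$ denotes the polynomials of homogeneous degree at most $k$, this gives
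\begin{equation}\label{eq:intro}
\operatorname{dist}_{L^p(G,\pp)}\bigl(\PP_tf,\mathcal B_{2k}\bigr)\le C_k\,e^{-\theta kt}\|f\|_{L^p(G,\pp)},
\end{equation}
with $\theta>0$ independent of $k$. Thus the whole non-zero spectrum, including any Jordan blocks, comes from the finite-dimensional spaces $\mathcal B_k$. On these spaces a one-line computation diagonalizes $\PP_t$, and this takes the place of the Fourier transform. The only estimates we quote are the classical Gaussian bounds for the heat kernel, and the values of their constants play no role.

The argument gives slightly more than \cite{GS}. It needs only one exponential moment, and it shows that all eigenvalues are semisimple. Since it does not use the density of polynomials, it also removes the restriction on the step in \cite{LP}, see Remark~\ref{rem:step}.

The diagonalization on polynomials is due to \cite[Lemma~5]{LP} for $\psi=0$ and to \cite[Lemma~6.18]{GS} in general; we reprove it below. Taylor expansion of the kernel is a standard tool for the large time behavior of the heat equation, see \cite{DZ}, and \cite{Rossi} for Carnot groups. Gallay and Wayne \cite[Appendix~A]{GW} used decay on subspaces of finite codimension to find the spectrum of the Euclidean Fokker-Planck operator in polynomially weighted spaces. Estimate \eqref{eq:intro} adapts these ideas to $L^p$ of the invariant distribution.

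Sections~\ref{sec:notation} and~\ref{sec:prelim} fix the notation and recall the semigroup. In Section~\ref{sec:spectrum} we state the theorem and prove everything in it that concerns the generator or the non-zero spectrum. The equality $\sigma_{\rm p}(\PP_t)=e^{-t\N_0}$ also asserts that $\PP_t$ is injective. This point is not addressed by the argument in \cite{GS}, and we prove it separately in Section~\ref{sec:injective}. Appendix~\ref{sec:appendix} contains an example related to a different result of \cite{GS}, on the operator without the term $\mathbb D$.

\section{Notation}\label{sec:notation}

Functions are complex-valued, $\N_0=\{0,1,2,\ldots\}$, and $\|\cdot\|_p$ is the norm of $L^p(G,\pp)$. The spectrum and the point spectrum of an operator $T$ are denoted by $\sigma(T)$ and $\sigma_{\rm p}(T)$. The geometric and algebraic multiplicities of an eigenvalue $\zeta$ are
\[
\mathtt M_g(\zeta,T)=\dim\ker(T-\zeta),\qquad
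\mathtt M_a(\zeta,T)=\dim\bigcup_{j\ge1}\ker(T-\zeta)^j .
\]
We write $|\cdot|$ for the Euclidean norm and $\partial^\alpha$ for Euclidean partial derivatives. The constant $C$ may change from line to line. In Section~\ref{sec:spectrum} it never depends on $t$, on $f$, or on points of $G$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Carnot groups and the heat kernel}
We realize the step $2$ Carnot group $G$ as $\R^n\times\R^m$ with
\[
(h,v)\star(h',v')=\bigl(h+h',v+v'+\tfrac12\omega(h,h')\bigr),\qquad \delta_c(h,v)=(ch,c^2v),
\]
where $\omega$ is bilinear and skew-symmetric, and its values span $\R^m$. The dilations $\delta_c$ are automorphisms, and Lebesgue measure is a bi-invariant Haar measure. We identify $z\in\R^m$ with the central element $(0,z)$.

Let $\mathcal P_k$ be the space of polynomials with $f\circ\delta_c=c^kf$ for all $c>0$, and let $\mathcal B_k=\mathcal P_0\oplus\cdots\oplus\mathcal P_k$. The function $N(h,v)=|h|^2+|v|$ satisfies, for some $K\ge1$,
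\begin{equation}\label{eq:N}
\begin{gathered}
N(\delta_cx)=c^2N(x),\qquad N(x\star y)\le K\bigl(N(x)+N(y)\bigr),\\
|N(x\star z)-N(x)|\le|z|\quad\text{for } z\in\R^m.
\end{gathered}
\end{equation}

Let $X_1,\ldots,X_n$ be the left-invariant vector fields that agree with $\partial_{h_1},\ldots,\partial_{h_n}$ at $0$, and let $\Delta_{\mathcal H}=\sum_iX_i^2$. The heat semigroup $\QQ_\tau=e^{\tau\Delta_{\mathcal H}}$ is self-adjoint on $L^2(G)$ and is given by $\QQ_\tau f(x)=\int_Gf(x\star y)\qq_\tau(y)\,dy$. The kernels $\qq_\tau$ form a convolution semigroup of smooth symmetric probability densities, and
\begin{equation}\label{eq:scaling}
\qq_{c^2\tau}=c^{-(n+2m)}\,\qq_\tau\circ\delta_{1/c}.
\end{equation}

\begin{theorem}[Theorems IV.4.2 and IV.4.3 in \cite{VSC}]\label{thm:gauss}
There are $a,A>0$ such that, for every multi-index $\alpha$,
\[
|\partial^\alpha\qq_{1/2}|\le C_\alpha e^{-aN},\qquad \qq_{1/2}\ge C^{-1}e^{-AN}.
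\]
\end{theorem}

In \cite{VSC} these bounds are stated for products of the $X_i$, in terms of the Carnot-Carath\'eodory distance $\rho$ from $0$, and with a Gaussian exponent that does not depend on the product. The form above follows because $\rho^2$ is comparable to $N$, and each $\partial^\alpha$ is a combination of such products with polynomial coefficients. We are free to decrease $a$.

\subsection{L\'evy-OU semigroups}
Consider a L\'evy-Khintchine exponent on $\R^m$,
\[
\psi(\lambda)=-\langle\Sigma\lambda,\lambda\rangle+\ii\langle b,\lambda\rangle
+\int_{\R^m}\bigl(e^{\ii\langle\lambda,v\rangle}-1-\ii\langle\lambda,v\rangle\mathbf 1_{\{|v|\le1\}}\bigr)\kappa(dv),
\]
and let $A^\psi_{\mathcal V}$ be the L\'evy generator in the variable $v$ that multiplies $e^{\ii\langle\lambda,v\rangle}$ by $\psi(\lambda)$. We write $\psi\in\mathcal N_{\log}$ if $\int_{|v|>1}\log|v|\,\kappa(dv)<\infty$. We write $\psi\in\mathcal N^0_{\exp}$ if
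\begin{equation}\label{eq:moment}
\int_{|v|>1}e^{a_0|v|}\kappa(dv)<\infty
\end{equation}
for some $a_0>0$, and $\psi\in\mathcal N_{\exp}$ if this holds for all $a_0>0$. Thus $\mathcal N_{\exp}\subset\mathcal N^0_{\exp}\subset\mathcal N_{\log}$.

Let $\psi\in\mathcal N_{\log}$. By \cite[Section~17]{Sato}, for each $t\in[0,\infty]$ there is an infinitely divisible random vector $Z_t\in\R^m$ with
\[
\E e^{\ii\langle\lambda,Z_t\rangle}=e^{\Psi_t(\lambda)},\qquad \Psi_t(\lambda)=\int_0^t\psi(e^{-2s}\lambda)\,ds,
\]
and its law is weakly continuous in $t\in[0,\infty]$. Let $W$ be independent of $Z_t$ with density $\qq_{1/2}$. The \emph{L\'evy-OU semigroup} is defined by Mehler's formula
\begin{equation}\label{eq:mehler}
\PP_tf(x)=\E f(\delta_{e^{-t}}x\star Y_t),\qquad Y_t=\delta_{\sqrt{1-e^{-2t}}}W\star Z_t .
\end{equation}
This is the formula by which the semigroup is constructed in \cite[Theorem~6.1]{GS}, up to the sign convention $\psi(\lambda)\leftrightarrow\psi(-\lambda)$, which preserves the three classes above.

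The vector $Z_t$ is central, and $\Psi_{t+s}(\lambda)=\Psi_t(e^{-2s}\lambda)+\Psi_s(\lambda)$. Together with \eqref{eq:scaling} and the semigroup property of $\qq_\tau$, this gives
\begin{equation}\label{eq:law}
\delta_{e^{-s}}Y_t\star Y_s'\overset{d}{=}Y_{t+s},\qquad 0\le s<\infty,\quad 0\le t\le\infty,
\end{equation}
where $Y'_s$ is a copy of $Y_s$ independent of $Y_t$. For $t>0$ the density of $Y_t$ is
\begin{equation}\label{eq:density}
\rr_t(h,v)=\E\,\qq_{(1-e^{-2t})/2}(h,v-Z_t).
\end{equation}
By \eqref{eq:law}, $(\PP_t)_{t\ge0}$ is a Markov semigroup with invariant density $\pp:=\rr_\infty$. So it is a contraction semigroup on $L^p(G,\pp)$. It is strongly continuous for $p<\infty$, because $\PP_tf\to f$ pointwise as $t\to0$ for bounded continuous $f$. We denote its generator by $\LL$. Finally, we set
\[
\Gamma_\psi f(x)=\E f(x\star Z_\infty),\qquad\text{so that}\qquad \QQ_{1/2}\Gamma_\psi f(x)=\E f(x\star Y_\infty).
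\]

\section{Spectrum of L\'evy-OU semigroups by polynomial approximation}\label{sec:spectrum}

The following theorem contains \cite[Theorems~6.15 and~6.16]{GS}.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and $t>0$, and consider $\PP_t$ and $\LL$ on $L^p(G,\pp)$.
\begin{enumerate}[leftmargin=*]
\item\label{it:1} If $\psi\in\mathcal N_{\log}$, then $e^{-t\N_0}\subseteq\sigma_{\rm p}(\PP_t)$.
\item\label{it:2} If $\psi\in\mathcal N^0_{\exp}$, then
\[
\sigma(\PP_t)\setminus\{0\}=e^{-t\N_0},\qquad\sigma(\LL)=\sigma_{\rm p}(\LL)=-\N_0 .
\]
The operator $\QQ_{1/2}\Gamma_\psi$ is a bijection of the space of polynomials, and for all $k\in\N_0$ and $j\ge1$,
\[
\ker(\PP_t-e^{-kt})^j=\ker(\LL+k)^j=\mathcal E^\psi_k:=(\QQ_{1/2}\Gamma_\psi)^{-1}(\mathcal P_k).
\]
In particular, $\mathtt M_a(-k,\LL)=\mathtt M_g(-k,\LL)=\dim\mathcal P_k$, which is finite and depends on neither $\psi$ nor $p$.
\item\label{it:3} If $\psi\in\mathcal N_{\exp}$, then $\PP_t$ is injective, and so $\sigma_{\rm p}(\PP_t)=e^{-t\N_0}$.
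\end{enumerate}
\end{theorem}

In the next three statements we assume that $\psi\in\mathcal N^0_{\exp}$. We first transfer the Gaussian bounds to the densities $\rr_t$.

\begin{lemma}\label{lem:bounds}
For $a>0$ small enough, $\sup_{0\le t\le\infty}\E e^{a|Z_t|}<\infty$, and for every $\alpha$,
\[
|\partial^\alpha\rr_t|\le C_\alpha e^{-aN}\quad(1\le t\le\infty),\qquad \pp\ge C^{-1}e^{-AN}.
\]
In particular, every $Y_t$ has moments of all orders.
\end{lemma}

\begin{proof}
For $t<\infty$ the L\'evy measure $\int_0^t\kappa(e^{2s}\,\cdot)\,ds$ of $Z_t$ satisfies \eqref{eq:moment}. Hence $\E e^{\langle\xi,Z_t\rangle}=e^{\Psi_t(-\ii\xi)}$ for $|\xi|\le a_0$, see \cite[Theorem~25.17]{Sato}. On this ball $|\psi(-\ii\xi)|\le C|\xi|$, so $\Psi_t(-\ii\xi)$ is bounded uniformly in $t$. This gives the moment bound for $a\le a_0/m$, and it passes to $t=\infty$ by weak convergence.

For $t\ge1$ the time in \eqref{eq:density} lies in $[\frac14,\frac12]$. So Theorem~\ref{thm:gauss}, \eqref{eq:scaling} and \eqref{eq:N} give
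\[
|\partial^\alpha\rr_t|\le C_\alpha e^{-aN}\E e^{a|Z_t|},\qquad \pp\ge C^{-1}e^{-AN}\E e^{-A|Z_\infty|}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:poly}
The operator $M=\QQ_{1/2}\Gamma_\psi$ is a bijection of each $\mathcal B_k$. Moreover, $\mathcal B_k=\mathcal E^\psi_0\oplus\cdots\oplus\mathcal E^\psi_k$, and $\PP_tf=e^{-kt}f$ for all $f\in\mathcal E^\psi_k$ and $t\ge0$.
\end{lemma}

\begin{proof}
Let $f\in\mathcal B_k$. The polynomial $f(x\star y)-f(x)$ has homogeneous degree at most $k$ in $(x,y)$ and vanishes at $y=0$, so its degree in $x$ is less than $k$. It follows that $\PP_t$ preserves $\mathcal B_k$ and that $M-I$ is nilpotent on $\mathcal B_k$. Hence $M$ is invertible on $\mathcal B_k$, which gives the direct sum. By \eqref{eq:law},
\[
M\PP_tf(x)=\E f(\delta_{e^{-t}}x\star\delta_{e^{-t}}Y_\infty\star Y_t')=(Mf)(\delta_{e^{-t}}x).
\]
If $Mf\in\mathcal P_k$, the right-hand side is $e^{-kt}Mf(x)$, and so $\PP_tf=e^{-kt}f$.
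\end{proof}

We now prove the main estimate.

\begin{proposition}\label{prop:decay}
For each $1<p<\infty$ there is $\theta>0$ such that, for all $k\ge1$, $t\ge0$ and $f\in L^p(G,\pp)$,
\[
\inf_{g\in\mathcal B_{2k}}\|\PP_tf-g\|_p\le C_k\,e^{-\theta kt}\|f\|_p .
\]
\end{proposition}

\begin{proof}
Put $\gamma=a/(2K)$ and fix exponents $1<p_0<p<p_1<\infty$ with $p_1>A/\gamma$. Write $c=e^{-t}$. As $\PP_t$ is a contraction, we may assume that $t\ge1$ and $4p_1c^2\le1$.

First let $f\in L^{p_1}(G,\pp)$. By \eqref{eq:mehler}, $\PP_tf=F\circ\delta_c$, where
\[
F(x)=\int_Gf(y)\,\rr_t(x^{-1}\star y)\,dy .
\]
The group law is polynomial, and $N(x^{-1}\star y)\ge N(y)/K-N(x)$ by \eqref{eq:N}. Using Lemma~\ref{lem:bounds} and absorbing the polynomial factors from the chain rule into the exponential, we get
\[
|\partial_x^\alpha\,\rr_t(x^{-1}\star y)|\le C_\alpha e^{2aN(x)-\gamma N(y)} .
\]
The lower bound on $\pp$ and H\"older's inequality give
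\[
\int_G|f|e^{-\gamma N}dy\le C\int_G|f|\,\pp^{1/p_1}e^{-(\gamma-A/p_1)N}dy\le C\|f\|_{p_1}.
\]
So $F$ is smooth and $|\partial^\alpha F|\le C_\alpha e^{2aN}\|f\|_{p_1}$.

Let $T$ be the Euclidean Taylor polynomial of $F$ at $0$ of order $k-1$. Then $T\circ\delta_c\in\mathcal B_{2k}$. We have $|\delta_cx|\le c|x|$, and $N\le c^2N(x)$ on the line segment from $0$ to $\delta_cx$. Taylor's formula therefore yields
\[
|\PP_tf(x)-T(\delta_cx)|\le C_k\,c^k|x|^ke^{2ac^2N(x)}\|f\|_{p_1}.
\]
Since $2ap_1c^2\le a/2$ and $\pp\le Ce^{-aN}$, we can integrate the $p_1$-th power to obtain
\begin{equation}\label{eq:large}
\|\PP_tf-T\circ\delta_c\|_{p_1}\le C_k\,e^{-kt}\|f\|_{p_1}.
\end{equation}

To pass from $p_1$ to $p$, let $S$ be the orthogonal projection of $L^2(G,\pp)$ onto $\mathcal B_{2k}$. Its kernel is a polynomial, so $S$ is bounded on $L^{p_0}(G,\pp)$ and on $L^{p_1}(G,\pp)$. The operator $(I-S)\PP_t$ has norm at most $C_k$ on the first space. Since $I-S$ annihilates $T\circ\delta_c$, \eqref{eq:large} shows that it has norm at most $C_ke^{-kt}$ on the second. By the Riesz-Thorin theorem its norm on $L^p(G,\pp)$ is at most $C_ke^{-\theta kt}$, where $\frac1p=\frac{1-\theta}{p_0}+\frac{\theta}{p_1}$. This $\theta$ does not depend on $k$, and we take $g=S\PP_tf$.
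\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:1} and \eqref{it:2}]
The horizontal component of $Y_t$ is a centered Gaussian vector with covariance $(1-e^{-2t})I$. So on functions of $h_1$, \eqref{eq:mehler} is the classical Mehler formula. The Hermite polynomials in $h_1$ lie in $L^p(G,\pp)$ and are eigenfunctions with eigenvalues $e^{-kt}$, $k\in\N_0$. This proves \eqref{it:1}, as in \cite{GS}.

For \eqref{it:2}, fix a complex number $z\ne0$ and choose $k$ with $e^{-\theta kt}<|z|$. The finite-dimensional space $\mathcal B_{2k}$ is invariant, so $\PP_t$ induces an operator $R$ on the Banach space $L^p(G,\pp)/\mathcal B_{2k}$. Proposition~\ref{prop:decay} at time $jt$ says that $\|R^j\|\le C_ke^{-\theta kjt}$. Hence $R-z$ is invertible. This has two consequences.
\begin{itemize}[leftmargin=*]
\item If $z\notin e^{-t\N_0}$, then $\PP_t-z$ is also bijective on $\mathcal B_{2k}$ by Lemma~\ref{lem:poly}. It is therefore bijective on $L^p(G,\pp)$, that is, $z\notin\sigma(\PP_t)$.
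\item If $(\PP_t-z)^jf=0$, then $f$ vanishes in the quotient, that is, $f\in\mathcal B_{2k}$. By Lemma~\ref{lem:poly}, $\ker(\PP_t-e^{-lt})^j=\mathcal E^\psi_l$ for all $l\in\N_0$ and $j\ge1$.
\end{itemize}

It remains to pass to the generator. Lemma~\ref{lem:poly} gives $\mathcal E^\psi_l\subseteq\ker(\LL+l)$. Conversely, on the domain of $\LL$ we have
\[
\PP_t-e^{-lt}=\int_0^te^{-l(t-s)}\PP_s(\LL+l)\,ds,
\]
so $\ker(\LL+l)^j\subseteq\ker(\PP_t-e^{-lt})^j=\mathcal E^\psi_l$. Finally, the spectral inclusion $e^{t\sigma(\LL)}\subseteq\sigma(\PP_t)$ holds for every strongly continuous semigroup \cite[Theorem~IV.3.6]{EN}. If $\zeta\in\sigma(\LL)$, then $e^{t\zeta}\in e^{-t\N_0}$ for all $t>0$, and hence $\zeta\in-\N_0$.
\end{proof}

\begin{remark}\label{rem:step}
Let $\psi=0$ and let $G$ be a Carnot group of any step $r$. Put $N(x)=\sum_{j=1}^r|x^{(j)}|^{2/j}$, where $x^{(j)}$ is the component of $x$ in the $j$-th layer. The first line of \eqref{eq:N} and Theorem~\ref{thm:gauss} remain valid, and the proofs above apply with $\mathcal B_{rk}$ in place of $\mathcal B_{2k}$. So Theorem~\ref{thm:main}\eqref{it:2} holds for the Mehler semigroup in every step. In \cite[Theorem~7 and Proposition~8]{LP} the spectrum is computed on the closure of the polynomials, which is a proper subspace of $L^2$ when $r\ge5$.
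\end{remark}

\section{Injectivity of L\'evy-OU semigroups}\label{sec:injective}

This section is needed only for Theorem~\ref{thm:main}\eqref{it:3}. We undo the two convolutions in \eqref{eq:mehler} one at a time. The first lemma uses the standard method of extending Gaussian bounds to complex time, see \cite[Section~3.4]{Davies}.

\begin{lemma}\label{lem:heat}
For each $B>0$ there is $\tau_0>0$ with the following property. If $g\in C(G)$, $|g|\le Ce^{BN}$, and $\QQ_sg\equiv0$ for some $0<s<\tau_0$, then $g\equiv0$.
\end{lemma}

\begin{proof}
By the spectral theorem, the formula
\[
\qq_\zeta(x)=\int_G\qq_{1/8}(x\star y)\,\bigl(e^{(\zeta-1/4)\Delta_{\mathcal H}}\qq_{1/8}\bigr)(y)\,dy
\]
extends the heat kernel holomorphically to $\Re\zeta>\frac14$, where it is bounded by $\|\qq_{1/8}\|^2_{L^2(G)}$. For $\zeta\in[\frac12,\frac32]$ it is at most $Ce^{-aN(x)/3}$. The two-constants theorem, applied in the two half-discs with this diameter, gives $a'>0$ such that $|\qq_\zeta|\le Ce^{-a'N}$ for $|\zeta-1|\le\frac14$. By \eqref{eq:scaling}, for every $\tau>0$ the kernel then extends to the disc $|\zeta-\tau|<\tau/4$, with $|\qq_\zeta|\le C_\tau e^{-a'N/\tau}$.

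Put $\tau_0=a'/(KB)$ and fix $x$. Since $|g(x\star y)|\le C_xe^{KBN(y)}$, the function $\tau\mapsto\QQ_\tau g(x)$ is real-analytic on $(0,\tau_0)$. On $(s,\tau_0)$ it equals $\QQ_{\tau-s}\QQ_sg(x)=0$, by Fubini's theorem. So it vanishes on $(0,\tau_0)$, and letting $\tau\to0$ gives $g(x)=0$.
\end{proof}

\begin{lemma}\label{lem:vertical}
Let $\psi\in\mathcal N_{\exp}$ and $0<t<\infty$. If $u\in C(\R^m)$, $|u(v)|\le Ce^{B|v|}$, and $\E u(v+Z_t)=0$ for all $v$, then $u(0)=0$.
\end{lemma}

\begin{proof}
By the L\'evy-Khintchine formula, $\Psi_t$ is entire and is $O(1+|\lambda|^2)$ when $\Im\lambda$ stays bounded. For $\varepsilon>0$ define $\varphi_\varepsilon$ and $\chi_\varepsilon$ by
\[
\widehat\varphi_\varepsilon(\lambda)=\exp\Bigl(-\varepsilon^4\sum_j\lambda_j^4\Bigr),\qquad
\widehat\chi_\varepsilon=e^{-\Psi_t}\widehat\varphi_\varepsilon,
\]
where $\widehat\varphi(\lambda)=\int e^{\ii\langle\lambda,v\rangle}\varphi(v)\,dv$. Shifting the contour in the inversion formula shows that both functions decay faster than any exponential. As $\varphi_\varepsilon$ is the convolution of $\chi_\varepsilon$ with the law of $Z_t$,
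\[
\int_{\R^m}u(v)\varphi_\varepsilon(v)\,dv=\int_{\R^m}\chi_\varepsilon(v)\E u(v+Z_t)\,dv=0 .
\]
Since $\varphi_\varepsilon=\varepsilon^{-m}\varphi_1(\cdot/\varepsilon)$ and $\int\varphi_1=1$, the left-hand side tends to $u(0)$ as $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:3}]
Put $B=KA$. Since $\PP_t=(\PP_{t/j})^j$, it is enough to treat small $t$. So we may assume that $s=(1-e^{-2t})/2$ is less than the $\tau_0$ of Lemma~\ref{lem:heat}, and that $\E e^{KBN(Y_t)}<\infty$; the latter holds for small $t$ because $N(Y_t)\le2sN(W)+|Z_t|$.

Let $f\in L^p(G,\pp)$ satisfy $\PP_tf=0$, so that $\E f(x\star Y_t)=0$ for almost every $x$. For $\phi\in C_c(G)$ define
\[
u(y)=\int_G\phi(w)f(w\star y)\,dw .
\]
By Lemma~\ref{lem:bounds}, $\int_G|f|e^{-AN}dy<\infty$. Hence $u$ is continuous and $|u|\le Ce^{BN}$. The same bound holds with $|\phi|$ and $|f|$ in place of $\phi$ and $f$, so Fubini's theorem gives $\E u(x\star Y_t)=0$ for every $x$. In other words, $\QQ_sg\equiv0$ for $g(x)=\E u(x\star Z_t)$. By \eqref{eq:N}, $g$ is continuous and $|g|\le Ce^{BN}$, so $g\equiv0$ by Lemma~\ref{lem:heat}. Lemma~\ref{lem:vertical}, applied to $v\mapsto u(0,v)$, now shows that $\int_G\phi f\,dw=u(0)=0$. As $\phi$ is arbitrary, $f=0$.
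\end{proof}

\appendix

\section{An eigenvalue in the absence of dilations}\label{sec:appendix}

It is also stated in \cite[Theorem~5.9]{GS} that $\Delta_{\mathcal H}+A^\psi_{\mathcal V}$ has purely continuous spectrum in $L^2(G)$ for every $\psi$. That statement is independent of Theorem~\ref{thm:main}, and the following example shows that it needs an additional hypothesis.

Take the Heisenberg group, with $n=2$, $m=1$ and $\omega(h,h')=h_1h_2'-h_2h_1'$, and the compound Poisson exponent
\[
\psi(\lambda)=\frac4\pi\sum_{j\ge1,\ j\text{ odd}}\frac{\cos j\lambda-1}{j^2}=-\operatorname{dist}(\lambda,2\pi\mathbb Z).
\]
For $\lambda>0$ the function $u_\lambda(h,v)=e^{\ii\lambda v-\lambda|h|^2/4}$ satisfies $\Delta_{\mathcal H}u_\lambda=-\lambda u_\lambda$ and $A^\psi_{\mathcal V}u_\lambda=\psi(\lambda)u_\lambda$. On $[\pi,2\pi]$ we have $\psi(\lambda)-\lambda=-2\pi$. Hence for every non-zero $\phi\in C_c^\infty((\pi,2\pi))$, the Schwartz function $\int\phi(\lambda)u_\lambda\,d\lambda$ is an eigenfunction of $\Delta_{\mathcal H}+A^\psi_{\mathcal V}$ with eigenvalue $-2\pi$.

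\end{document}
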